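\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{thmintr}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathbb O}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\m}{\mathfrak m}
\newcommand{\Car}{\mathsf C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{Class field theory for Parshin--Beilinson adeles}
\author{Claude}
\date{Autonomous unpublished manuscript}
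\maketitle

\begin{abstract}
We prove the idelic reciprocity isomorphism for the Parshin--Beilinson adeles of a smooth projective variety of any dimension $n$ over a finite field. Namely, the group generated by symbols of $n$ invertible adeles, modulo the symbols coming from $n$ adelic subrings, is isomorphic to the abelianized Weil group of the function field. No closure of the relations is taken, and there is no limit over moduli. For an arbitrary projective variety we show that the reciprocity map is surjective with divisible kernel. The proof combines the Kato--Saito existence theorem with a curtailed adelic complex and with bounds on numbers of symbols which depend only on the dimension.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $X$ be a projective variety of dimension $n\geq1$ over a finite field of characteristic $p$, and let $K$ be its function field. Put $G_K=\Gal(K^{ab}/K)$. Let $W_K\subset G_K$ be the Weil group, which consists of the elements acting on $\overline{\F}_p$ by an integral power of Frobenius. For $n=1$, class field theory in the form of C. Chevalley is the isomorphism
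\begin{equation}\label{eqChev}
\A^*/K^*\overset{\sim}{\longrightarrow}W_K.\tag{1}
\end{equation}

Extending \eqref{eqChev} to higher dimensions was one of the original purposes of higher adeles. A.N. Parshin found that the multiplicative group should be replaced by a Milnor $K$-group, and he wrote down an idele class group of a surface in \cite{Pa1}. For the further development of the two-dimensional theory see \cite{KS1}, \cite{Fe2}, \cite{Sy}. A.A. Beilinson \cite{Be} defined adelic rings $\A_I=\A_I(X,\cO_X)$ for all $n$ and all $I\subset\{0,\ldots,n\}$. Their mutual position was recently studied by D. Badulin \cite{Ba}, who proved in particular that they all embed in $\A=\A_{\{0,\ldots,n\}}$.

Class field theory for $n>2$ was constructed without these rings. K. Kato and S. Saito \cite{KS2} described $W_K$ as the limit, over all non-zero ideal sheaves, of the top cohomology groups of relative Milnor $K$-sheaves. The problem of finding a theory of ideles to go with Beilinson's adeles is discussed in \cite[Section 6.2]{Ra} and \cite[Section 1]{Ke}. M. Kerz \cite{Ke} gave an idelic presentation of the Kato--Saito groups, see also \cite{KZ}, \cite{GK}. He replaced restricted products by direct sums over henselian chains, and his class group of $K$ is again an inverse limit. So the following question remains.

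\begin{quote}
\it Does \eqref{eqChev} hold in every dimension for the adelic ring $\A$ itself, with relations given by its subrings $\A_I$?
\end{quote}

\subsection*{Main results}
In this article we answer the question affirmatively. The ring $\A$ is a restricted product of $n$-dimensional local fields $K_v$. Put $K_n^{top}(K_v)=K_n^M(K_v)/\bigcap_m mK_n^M(K_v)$. Let
$$J\subset\prod_vK_n^{top}(K_v)$$
be the group of finite sums of symbols $\{f_1,\ldots,f_n\}$ with $f_j\in\A^*$. For $1\leq i\leq n$ let $B_i\subset J$ be generated by the symbols of units of the ring $\A^{(i)}=\A_{\{0,\ldots,n\}\setminus i}$. Define
$$C_X=J/(B_1+\ldots+B_n).$$
For a curve this is $\A^*/K^*$. The product of the local reciprocity maps gives a homomorphism $\rho\colon C_X\to W_K$, see corollary \ref{corRho}.

\begin{thmintr}[Theorem \ref{thmSmooth}]
Let $X$ be a smooth projective variety over a finite field. Then
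$$\rho\colon C_X\longrightarrow W_K$$
is an isomorphism.
\end{thmintr}

In particular, the degree zero part of $C_X$ is profinite, and $C_X$ is a birational invariant of smooth projective varieties. The theorem says more than a description of the continuous characters of $C_X$: every element of $J$ which acts trivially on $K^{ab}$ is a \emph{finite} sum of relations. We do not know a proof of this in the literature even for surfaces.

The next theorem applies to every infinite finitely generated field of characteristic $p$. It does not use resolution of singularities.

\begin{thmintr}[Proposition \ref{propSurj} and theorem \ref{thmGeneral}]
Let $X$ be any projective variety over a finite field. Then $\rho\colon C_X\to W_K$ is surjective, and its kernel is the maximal divisible subgroup of $C_X$. In particular, $C_X/mC_X\cong G_K/mG_K$ for every $m\geq1$.
\end{thmintr}

An effective divisor $M$ defines a congruence subgroup $J(M)\subset J$, see definition \ref{defJM}. On the way to these results we prove an existence theorem in which no continuity on the local fields is assumed.

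\begin{thmintr}[Theorem \ref{thmExist}]
Let $X$ be a normal projective variety over a finite field. Every homomorphism $C_X\to\Q/\Z$ which vanishes on some $J(M)$ comes from a continuous character of $G_K$.
\end{thmintr}

We use the Kato--Saito theorem as an input and do not reprove it. There are two obstacles in passing from it to theorem 1. First, an element of $J$ has components along infinitely many divisors. The relations which remove them form an element of $B_i$ only if their numbers of symbols are bounded, and we bound these numbers in terms of $n$ in proposition \ref{propInertia}. Second, the inertia groups of the divisors satisfy infinite relations in $G_K$. In proposition \ref{propCodim2} we obtain these relations from points of codimension two, up to a group controlled by $H^2(X,\Q/\Z)$. For smooth $X$ this group is finite by the Weil conjectures. The wild parts of both steps rest on the argument by which \cite{Ba} computes the cohomology of a curtailed adelic complex.

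We do not treat fields of characteristic zero, and we do not claim that $\rho$ is injective for singular $X$.

\section{Preliminaries}

In this section we fix notation and state the known results which we use. A \emph{variety} is an integral projective scheme over a finite field of characteristic $p$. We identify points with their closures. The letters $D$ and $Z$ denote points of codimension one and two. We write $k_X$ for the algebraic closure of $\F_p$ in the function field of $X$. Galois groups and $K$-groups are written additively.

\subsection{Adelic rings}
We refer to \cite{Be}, \cite{Hu}, \cite{Ba} for the functors $\A_I(X,-)$, where $I$ is the set of codimensions of the points of a flag. For $I\neq\varnothing$ they are exact and commute with filtered colimits. They embed in the products of their local factors, and any subset of the set of flags gives a direct factor \cite[Section 2.1]{Hu}. They also commute with direct images under finite morphisms \cite[Section 3.1]{Ye}.

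The last property has two consequences. First, the rings $\A=\A(X)$ and $\A^{(i)}=\A^{(i)}(X)$ do not change under normalization. \emph{From now on $X$ is normal.} Second, applying it to Frobenius, we see that a $p$-basis $s_1,\ldots,s_n$ of $K$ is a $p$-basis of these rings. This means that each ring is free over itself via Frobenius, with basis $s^\alpha$, $0\leq\alpha_i<p$.

For a point $x$ of codimension $j$, let $\OO_x$ be the factor of $\A_{\{j,\ldots,n\}}$ given by the flags starting at $x$. It is a flat $\m_x$-adically complete $\cO_{X,x}$-algebra. It is generated by $\cO_{X,x}$ and $p$-th powers.

Suppose that $X$ is regular at $x$. By \emph{coordinates at $x$} we mean regular parameters $t_1,\ldots,t_j$ together with elements $s_1,\ldots,s_{n-j}\in\cO_{X,x}$ lifting a separating transcendence basis of $k(x)$. By Hensel's lemma, there is a coefficient field of $\widehat{\cO}_{X,x}$ containing the $s_i$. We always use this coefficient field.

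\begin{lemma}\label{lemStruct}
$1)$ Let $x$ be a regular point with coordinates, and let $R=\A(\overline{\{x\}})$ and $R^{(i)}=\A^{(i)}(\overline{\{x\}})$. Then $\OO_x=R[[t_1,\ldots,t_j]]$. The corresponding factor of $\A_{\{j,\ldots,n\}\setminus(j+i)}$ is $R^{(i)}[[t_1,\ldots,t_j]]$.

$2)$ The ring $\A$ is the restricted product of the rings $\A(D)((t_D))$ with respect to $\A(D)[[t_D]]$. For $i\geq1$ the ring $\A^{(i+1)}$ is obtained in the same way from the rings $\A^{(i)}(D)$. For $n\geq2$ the ring $\A^{(1)}$ contains $K$ and $\prod_Z\OO_Z$.

$3)$ Every element of $\A$ is a sum of two units.
\end{lemma}
\begin{proof}
For $p^N\geq l$, the direct image of $\cO_{X,x}/\m_x^l=k(x)[t]/(t)^l$ under the $N$-th power of Frobenius is a $k(x)$-vector space. Hence its adeles along the flags starting at $x$ are
$$R\otimes_{k(x),\mathrm{Fr}^N}k(x)[t]/(t)^l=R[t]/(t)^l.$$
The same holds for $R^{(i)}$. The limit over $l$ gives item 1. Item 2 follows by writing $K$ as the union of its coherent subsheaves.

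In $R((t))$ we have $f=(f-t^{-N})+t^{-N}$, a sum of two units for large $N$. In $R[[t]]$ such a decomposition lifts from $R$. So item 3 follows by induction on $n$. For $n=1$ we use that only finitely many points have residue field $\F_2$.
\end{proof}

Since $R=\A(D)$ is reduced, every unit of $R((t))$ has the form
\begin{equation}\label{eqUnits}
t^{\nu}cu,\qquad c\in R^*,\quad u\in1+tR[[t]],
\end{equation}
where $\nu$ is an integral linear combination of idempotents of $R$.

\subsection{Higher local fields}\label{secLocal}
The local factor of $\A$ at a complete flag is a finite product of $n$-dimensional local fields $K_v$. We call the indices $v$ \emph{places}. Let $k_v$ be the last residue field of $K_v$. Iterated residues give an isomorphism
$$\inv_v\colon H^{n+1}(K_v,\Q/\Z(n))\longrightarrow\Q/\Z$$
compatible with corestriction \cite{Ka1}. The $p^r$-torsion of the left-hand side is a quotient of the de Rham--Witt group $W_r\Omega^n_{K_v}$. For $r=1$ the map $\inv_v$ is $\mathrm{Tr}_{k_v/\F_p}\circ\mathrm{res}_v$.

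A character $\chi\in H^1(K_v,\Q/\Z)$ gives the homomorphism $a\mapsto\inv_v(\chi\cup a)$ on $K_n^{top}(K_v)$. These homomorphisms separate the elements of $K_n^{top}(K_v)$, see \cite{Pa2}, \cite{Fe1}. If $e$ exceeds the Swan conductor of $\chi$, then $\chi$ kills all symbols having an entry congruent to $1$ modulo the $e$-th power of a uniformizer \cite{Ka3}. Swan conductors do not increase in extensions of ramification index one.

Let $\tau_v\colon K^M_{n+1}(K_v)\to k_v^*$ be the iterated tame symbol. It is an isomorphism modulo every $m$ prime to $p$, and $K^M_{n+1}(K_v)/p=0$ by \cite[Theorem 2.1]{BK}. Hence
\begin{equation}\label{eqTau}
\ker\tau_v\subset\bigcap_m mK^M_{n+1}(K_v).
\end{equation}

\subsection{$K$-ideles}
The groups $J=J(X)$ and $B_i$ were defined in the introduction. Put $B=B(X)=\sum_iB_i$. Let $T$ be a set of flags. Replacing one entry of a symbol by $1$ outside $T$, we see that the restriction to $T$ of an element of $J$ is again in $J$. In the same way, a symbol over a direct factor of $\A^{(i)}$, extended by zero, lies in $B_i$.

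Let $a_D$ be the restriction of $a\in J$ to the flags containing $D$. These restrictions form a subgroup $J_D\subset J$. It is generated by the symbols of units of $R((t))$, where $R=\A(D)$.

\begin{df}\label{defJM}
Let $U^0_D\subset J_D$ be generated by the symbols of units of $R[[t]]$. For $e\geq1$ let $U^e_D$ be generated by the symbols having an entry in $1+t^eR[[t]]$. For an effective Weil divisor $M=\sum m_DD$ put
$$J(M)=\{a\in J\mid a_D\in U_D^{m_D}\text{ for all }D\}.$$
\end{df}

For $a\in J$ we have $a_D\in U_D^0$ for almost all $D$. By section \ref{secLocal}, $\bigcap_eU^e_D=0$. We will see in proposition \ref{propInertia} that $U^1_D\subset U^0_D$.

Let $n\geq2$. By \eqref{eqUnits}, the group $J_D$ is generated by $U_D^0$ and the symbols $\{c_1,\ldots,c_{n-1},t\}$ with $c_j\in R^*$. The map $c\mapsto\{c,t\}$ is well defined on $J(D)$. Therefore the tame symbol gives an isomorphism
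\begin{equation}\label{eqPartial}
\partial_D\colon J_D/U_D^0\overset{\sim}{\longrightarrow}J(D).
\end{equation}
Note that $\{B(D),t\}\subset B$ by lemma \ref{lemStruct}.

For two $n$-tuples $s,u$ of units of a ring, put
$$\theta_s(u)=\sum_{i=1}^n\{s_1,\ldots,s_{i-1},u_i,s_{i+1},\ldots,s_n\}.$$
This is a homomorphism in $u$. Write $\dlog s=\dlog s_1\wedge\ldots\wedge\dlog s_n$. If $s$ is a $p$-basis and $\partial_i=s_i\,\partial/\partial s_i$, then
\begin{equation}\label{eqTheta}
\dlog\theta_s(u)=\Big(\sum_i\partial_iu_i/u_i\Big)\dlog s.
\end{equation}

\subsection{The Kato--Saito theorem}
For a flag $\Delta$ starting at the generic point, let $K^h_\Delta$ be the finite product of fields obtained by iterated henselization along $\Delta$. It maps to the adelic local factor at $\Delta$. If $\Delta$ is complete, its factors correspond to the places over $\Delta$. A character of $K_v$ is then determined by its values on $K_n^M(K^h_\Delta)$ \cite[Section 3]{KS2}.

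\begin{thm}\label{thmKS}
Let $M=\sum m_DD$ be an effective Cartier divisor with regular complement. For every complete flag $\Delta$ let $h_\Delta\colon K_n^M(K^h_\Delta)\to\Q/\Z$ be a homomorphism. Assume the following.

$a)$ If $D\in\Delta$, then $h_\Delta$ kills the symbols of $t_D$-adic units having an entry congruent to $1$ modulo $t_D^{m_D}$.

$b)$ Let $\Gamma$ be a complete flag with one non-generic point removed, and let $c\in K_n^M(K^h_\Gamma)$. Then $h_\Delta(c)=0$ for almost all $\Delta\supset\Gamma$, and $\sum_{\Delta\supset\Gamma}h_\Delta(c)=0$.

Then all the $h_\Delta$ are induced by one character in $H^1(K,\Q/\Z)$.

Moreover, the maximal abelian extension of $K$ unramified at all $D$ is finite over $K\overline{\F}_p$.
\end{thm}

Indeed, by \cite[Lemma 1.6.3]{KS2} such a family is a character of $H^n_{\mathrm{Nis}}(X,\mathcal K^M_n(\cO_X,\cO_X(-M)))$. The assertions then follow from \cite[Theorem 9.1]{KS2}; see \cite[Theorem 1.3]{GK} for a fixed modulus.

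\section{Reciprocity laws and their converses}

In this section we construct $\rho$. We then prove converses to the reciprocity laws for residues and for tame symbols.

\subsection{The reciprocity map}
By an \emph{adelic class} we mean a family $\alpha_v\in H^{n+1}(K_v,\Q/\Z(n))$ which is a finite sum of families of three kinds:
\begin{itemize}
\item the image of a form in $W_r\Omega^n_{\A}$;
\item $\chi\cup\{f_1,\ldots,f_n\}$ with $\chi\in H^1(K,\Z/m)$;
\item $\chi\cup\{f_0,\ldots,f_n\}$ with $\chi\in H^0(K,\Z/m(-1))$.
\end{itemize}
Here $p\nmid m$ and $f_j\in\A^*$. The class \emph{comes from $\A^{(i)}$} if all the forms and units are defined over $\A^{(i)}$.

\begin{prop}\label{propRec}
For an adelic class $\alpha$ we have $\inv_v\alpha_v=0$ for almost all $v$. If $\alpha$ comes from some $\A^{(i)}$, then $\sum_v\inv_v\alpha_v=0$.
\end{prop}
\begin{proof}
For $n=1$ this is classical. Let $n\geq2$ and use induction. For almost all $D$ the characters are unramified at $D$, and the forms and units are defined over $\OO_D$. Then the first residue of $\alpha_v$ vanishes at all places through $D$.

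Now fix any $D$ and let $R=\A(D)$. We claim that the first residues of the $\alpha_v$ form an adelic class on $D$, and that it comes from $R^{(i-1)}$ if $\alpha$ comes from $\A^{(i)}$ with $i\geq2$. For the first kind, the residue is induced by the map $W_r\Omega^n_{R((t))}\to W_r\Omega^{n-1}_R$, which is natural in the ring $R$, see \cite[Section 2.2]{Ka1}, \cite{Ru}. For the other kinds, write a character of $K_D=k(D)((t))$ of order dividing $m$ as
\begin{equation}\label{eqTameChar}
\chi_0+\chi_1\cup(t),\qquad\chi_0\in H^1(k(D),\Z/m),\quad\chi_1\in H^0(k(D),\Z/m(-1)).
\end{equation}
Then apply \eqref{eqUnits}, where $u$ is an $m$-th power. This proves the claim. Thus we get the first assertion, and the second one for $i\geq2$.

Let $i=1$, and fix a flag $(Z,x_3,\ldots,x_n)$. By excellence, its local factor is a finite product of two-dimensional complete normal local domains $A$. Their residue fields are $(n-2)$-dimensional local fields. The places over this flag correspond to the height one primes of the rings $A$ with non-zero contraction to $\cO_{X,Z}$. The class $\alpha$ is defined over $K\otimes_{\cO_{X,Z}}A$, so it has no residue at the other height one primes. The sum of the invariants over all height one primes of $A$ is zero, because two successive differentials of the Kato complex of $A$ compose to zero \cite[Proposition 1.7]{Ka2}. It remains to sum over the flags.
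\end{proof}

The same induction, using only \eqref{eqUnits}, gives two more finiteness statements. For $c\in K^M_{n+1}(\A)$ we have $\tau_v(c)=1$ for almost all $v$. For $a\in J$ the iterated valuation of $a_v$ is zero for almost all $v$.

\begin{cor}\label{corRho}
There is a homomorphism $\rho\colon J\to W_K$ such that
$$\chi(\rho(a))=\sum_v\inv_v(\chi\cup a_v)$$
for all $\chi\in H^1(K,\Q/\Z)$. It vanishes on $B$. The same formula with $\chi\in H^1(K_D,\Q/\Z)$ defines $\rho_D\colon J_D\to G_{K_D}$, which kills the symbols of units of $\A^{(i)}(D)((t))$.
\end{cor}
\begin{proof}
A character of order $p^r$ is given by a Witt vector $w$, and $\chi\cup a$ is the class of $w\dlog a$. So $\chi\cup a$ is an adelic class for every $\chi$, and we apply proposition \ref{propRec} and Pontryagin duality. For characters of $K_D$ we use the claim in its proof. The image of $\rho$ lies in $W_K$, since almost all valuations of $a$ vanish.
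\end{proof}

\subsection{Residues}
A \emph{lattice} is a non-zero coherent subsheaf of the constant sheaf $K$. Put
$$P(X)=\A\Big/\sum_i\A^{(i)}.$$
By proposition \ref{propRec}, the formula $\sum_v\mathrm{Tr}_{k_v/\F_p}\mathrm{res}_v(f\omega)$ defines a pairing of $P(X)$ with $\Omega_K^n$. For $n\geq2$ and a lattice $\cF$, put
$$T(\cF)=\mathrm{coker}\Big(\bigoplus_{i=1}^n\A_{\{1,\ldots,n\}\setminus i}(X,\cF)\longrightarrow\A_{\{1,\ldots,n\}}(X,\cF)\Big).$$
For surfaces the quotient $P(X)$ was computed in \cite{Os}.

\begin{prop}\label{propAdd}
$1)$ The pairing identifies $P(X)$ with the profinite group $\Hom(\Omega_K^n,\F_p)$.

$2)$ A homomorphism $P(X)\to\F_p$ which kills $\A_{\{1,\ldots,n\}}(X,\cF)$ for some lattice $\cF$ is continuous.

$3)$ For $n\geq2$ there is an exact sequence $H^{n-1}(X,\cF)\to T(\cF)\to P(X)$, natural in $\cF$.
\end{prop}
\begin{proof}
For $n=1$ this is Weil's description of differentials. Item 1 also holds trivially for $n=0$. Let $n\geq2$.

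The group $T(\cF)$ is the cohomology in degree $n-1$ of the curtailed complex with terms $\A_I(X,\cF)$, $0\notin I$. As in \cite{Ba}, we write this complex as a limit. For a non-generic point $x$ and any $l$, there is a lattice $\cF'\subset\cF$ with $\cF'_x\subset\m_x^l\cF_x$. By the definition of adeles, the curtailed complex is therefore the limit over $\cF'$ of the reduced adelic complexes of $\cF/\cF'$. There are countably many $\cF'$, the transition maps are surjective, and all cohomology groups are finite. Hence $T(\cF)=\varprojlim H^{n-1}(X,\cF/\cF')$, and we get an exact sequence
$$H^{n-1}(X,\cF)\longrightarrow T(\cF)\longrightarrow\varprojlim_{\cF'}H^n(X,\cF')\longrightarrow H^n(X,\cF)\longrightarrow0.$$

Let $L$ be the generic stalk of the dualizing sheaf $\omega_X$. It is a one-dimensional $K$-vector space. Since $H^n(X,\cF')$ is dual to $\Hom(\cF',\omega_X)$, the third term is $\Hom(L,\F_p)$. Pass to the colimit over $\cF$. The constant sheaf $K$ has no higher cohomology, so we get a $K$-linear isomorphism $P(X)\cong\Hom(L,\F_p)$. This gives item 3.

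The image of $T(\cF)$ is the annihilator of the finite group $\Hom(\cF,\omega_X)$. So a homomorphism as in item 2 is the evaluation at an element of $L$. The pairing with a rational form is such a homomorphism, and we obtain a $K$-linear map $\Omega^n_K\to L$. It is non-zero, as one sees on a single smooth flag. Thus it is an isomorphism, and items 1 and 2 follow.
\end{proof}

\subsection{Tame symbols}
It is essential that the bound in the next proposition does not depend on the variety or on the family.

\begin{prop}\label{propTame}
There is a number $c(n)$ with the following property. Let $(m_v)\in\bigoplus_vk_v^*$ satisfy $\prod_vN_{k_v/k_X}m_v=1$. Then $m_v=\tau_v(c_1+\ldots+c_n)$ for all $v$, where $c_i\in K^M_{n+1}(\A^{(i)})$ is a sum of at most $c(n)$ symbols.
\end{prop}
\begin{proof}
For $n=1$ the family comes from $K_2(K)$ by Moore's exact sequence \cite{Mo}. Every element of $K_2$ of a global field is a symbol by Lenstra's theorem \cite{Le}. So $c(1)=1$.

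Let $n\geq2$, and let $\Sigma$ be the finite set of divisors which occur in the support of the family. For $D\in\Sigma$ choose a closed point $y_D\in D$ at which $X$ and $D$ are smooth and which lies on no other member of $\Sigma$. A positive proportion of the hypersurface sections of large degree pass through each $y_D$ and are smooth and transversal to $D$ there. The proportion of those which are geometrically irreducible over $k_X$ tends to one \cite{CP}. We thus find a prime divisor $D_0\notin\Sigma$ with $k_{D_0}=k_X$ which meets each $D\in\Sigma$ transversally at a regular point $Z_D$ of codimension two. The points $Z_D$ are distinct.

Choose a place $w_D$ of $Z_D$. It determines places $(D,w_D)$ and $(D_0,w_D)$ of $X$. The norm $k_{w_D}^*\to k_D^*$ is surjective. So, by induction applied to $D$, we can replace the part of the family on $D$ by a single element $m_D'$ at the place $(D,w_D)$. Here a symbol $c$ over $\A^{(i)}(D)$ is lifted to $\{c,t_D\}$. Different divisors give different factors of $\A^{(i+1)}$. Hence this step takes at most $c(n-1)$ symbols over each ring for all $D$ together.

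Let $t_D,t_0$ be equations of $D,D_0$ at $Z_D$. Let $\pi_1,\ldots,\pi_{n-2}$ be parameters of the local field of $Z_D$ at $w_D$. Consider the symbol $\{m'_D,\pi_1,\ldots,\pi_{n-2},t_0,t_D\}$ over the factor of $\A^{(1)}$ given by $w_D$. Its tame symbols at $(D,w_D)$ and $(D_0,w_D)$ are $(m'_D)^{\pm1}$ and $(m'_D)^{\mp1}$, and all others are trivial. These factors are different for different $D$. So one symbol over $\A^{(1)}$ moves the whole family to $D_0$.

The product of the norms to $k_X=k_{D_0}$ has not changed, so we finish by induction applied to $D_0$. We can take $c(n)=2c(n-1)+1$.
\end{proof}

\section{$K$-ideles along a divisor}

In this section $n\geq2$. We show that $U_D^0$, modulo relations of bounded length, is the inertia group of $D$.

\subsection{The unit filtration}
Fix $D$ and coordinates $s=(s_1,\ldots,s_{n-1},t)$ at $D$. Put $R=\A(D)$ and $U^e=U_D^e$. The following lemma adapts the computation of \cite[Section 4]{BK} from fields to $R$. Its first item is also true, trivially, for $n=1$.

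\begin{lemma}\label{lemNormal}
$1)$ For $e\geq1$ every element of $U^e$ equals $\theta_s(u)$ for some $u\in(1+t^eR[[t]])^n$.

$2)$ If $a\in U^1$ and $\dlog a=0$, then $a\in pU^1$.
\end{lemma}
\begin{proof}
For $c\in R$ and $f_j\in R((t))^*$, put
$$\phi(c;f_1,\ldots,f_{n-1})=\{1+ct^e,f_1,\ldots,f_{n-1}\}\in U^e/U^{e+1}.$$
These elements generate $U^e/U^{e+1}$. They are additive in $c$, so by lemma \ref{lemStruct} it suffices to check relations for $c\in R^*$. They vanish if some $f_j=-1$, since for odd $p$ the first entry is a square. Hence they are alternating in the $f_j$. They also vanish if some $f_j\in1+tR[[t]]$. This follows from the identity
$$\{1+y,1+z\}=-\Big\{1+\frac{yz}{1+y},\,-y(1+z)\Big\}$$
with $y=ct^e$. An idempotent in the exponent of $t$ can be moved to $c$. So we may assume that $f_j\in R^*t^{\Z}$.

Fix all the $f_j$ but one. For $c,x\in R^*$, the relation $\{1+cxt^e,-cxt^e\}=0$ gives
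$$\phi(cx;x)=-\phi(cx;-t^e)-\phi(cx;c).$$
The right-hand side is additive in $x$. As $R$ is additively generated by units, the kernel of the map $R\otimes R^*\to\Omega_R^1$, $c\otimes x\mapsto c\dlog x$, is generated over $R$ by the elements $\sum\pm x_j\otimes x_j$ with $\sum\pm x_j=0$. Therefore $\phi$ induces a surjection
$$\phi\colon\Omega_R^{n-1}\oplus\Omega_R^{n-2}\wedge\dlog t\longrightarrow U^e/U^{e+1}.$$
The source is a free $R$-module on the wedge products of $n-1$ of the forms $\dlog s_i$. So every element of $U^e$ is congruent modulo $U^{e+1}$ to $\theta_s(1+c_1t^e,\ldots,1+c_nt^e)$ with $c_i\in R$. We iterate and use $\bigcap_eU^e=0$. This proves item 1.

Let $a\in U^e$ have class $\phi(\alpha)$, and let $\dlog a=0$. The term of degree $e$ in $\dlog a$ is $d(t^e\alpha)$, so $t^e\alpha$ is closed. By Cartier's theorem, it is the sum of an exact form and a form whose coefficients in the above basis are $p$-th powers. Both can be taken of degree $e$ in $t$.

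The exact part is a sum of forms $d(xt^e\dlog s_{i_1}\wedge\ldots\wedge\dlog s_{i_{n-2}})$ with $x\in R^*$. Each of them contributes $\{1+xt^e,xt^e,s_{i_1},\ldots,s_{i_{n-2}}\}=0$. The second part is zero unless $p\mid e$, and then it contributes $p\,\theta_s(u)$ with $u\in(1+t^{e/p}R)^n$. We subtract this element from $a$ and continue with $e+1$. The product of the resulting tuples $u$ converges, which proves item 2.
\end{proof}

\subsection{Logarithmic forms}
Let $R$ be a ring with a $p$-basis $s_1,\ldots,s_{n-j}$ consisting of units, where $j\geq1$. Put
$$A=R[[t_1,\ldots,t_j]],\quad\m=(t_1,\ldots,t_j),\quad\sigma=(s_1,\ldots,s_{n-j},1+t_1,\ldots,1+t_j).$$
Let $\Car$ be the Cartier operator on $\Omega^n_A$, and let $\nu(A)$ be the group of its fixed elements. This group contains $\dlog$ of every symbol of units.

\begin{lemma}\label{lemDlog}
Every element of $\nu(A)$ equals $\dlog\theta_\sigma(u)$ for some $u\in(1+\m)^n$.
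\end{lemma}
\begin{proof}
Let $\omega=g\dlog\sigma\in\nu(A)$ with $g\in\m^w$, and let $g_w$ be the part of $g$ of degree $w$. Give $t_k$ and $dt_k$ weight one. The operator $\Car$ divides weights by $p$, and $\omega$ has no terms of weight less than $w+j$. So the term of weight $w+j$ is killed by $\Car$, that is, it is exact. Thus
$$g_w=\sum_{i\leq n-j}s_i\frac{\partial c_i}{\partial s_i}+\sum_{k\leq j}\frac{\partial c_{n-j+k}}{\partial t_k},$$
where the $c_i$ are homogeneous of degree $w$ in the first sum and of degree $w+1$ in the second. If $w=0$, we take $c_n=g_0t_j$ and all other $c_i=0$. In all cases $c_i\in\m$. By \eqref{eqTheta}, the form $\omega-\dlog\theta_\sigma(1+c_1,\ldots,1+c_n)$ lies in $\nu(A)\cap\m^{w+1}\Omega_A^n$. We iterate and multiply the resulting tuples.
\end{proof}

Now let $A=\OO_x$ for a regular point $x$ of codimension $j\geq1$, and put $A^{(i)}=R^{(i)}[[t_1,\ldots,t_j]]$. Consider the local cohomology group
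$$\cH_x=H^j_x(\cO_X)=\bigoplus_{\beta_1,\ldots,\beta_j>0}k(x)\,t^{-\beta},$$
and put $\wp=\mathrm{Fr}-1$. We pair $\Omega^n_A$ with $\cH_x$ by taking the residue in $t_1,\ldots,t_j$ and then the sum of the traces of the residues on $\overline{\{x\}}$.

\begin{lemma}\label{lemNu}
This pairing gives an exact sequence
$$\bigoplus_i\nu(A^{(i)})\longrightarrow\nu(A)\longrightarrow\Hom(\cH_x/\wp\cH_x,\F_p)\longrightarrow0.$$
\end{lemma}
\begin{proof}
Apply proposition \ref{propAdd} to each coefficient of a power series. We see that the map $\Omega_A^n\to\Hom(\cH_x,\F_p)$ is surjective with kernel $E=\sum_i\Omega^n_{A^{(i)}}$. The operator $\Car$ is adjoint to Frobenius.

Write forms as $g\dlog s\wedge\dlog t$ with $g\in t_1\cdots t_jA$, and let $\gamma$ raise $g$ to the $p$-th power. Then $\Car\gamma=1$. The series
$$\Pi=\sum_{k\geq0}\gamma^k(1-\gamma\Car)$$
converges and is a projector onto $\nu(A)$. It maps $\Omega^n_{A^{(i)}}$ to $\nu(A^{(i)})$. Hence $E\cap\nu(A)=\sum_i\nu(A^{(i)})$.

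If $\omega\in\Omega_A^n$ kills $\wp\cH_x$, then $\omega-\Car\omega\in E$. Therefore $\Pi\omega-\omega=\sum_{k\geq1}\gamma^k(\omega-\Car\omega)$ lies in $E$. This proves surjectivity.
\end{proof}

\subsection{Inertia groups}
Let $I_D\subset G_{K_D}$ be the inertia group. Its dual is $H^1(K_D,\Q/\Z)/H^1(k(D),\Q/\Z)$. By \eqref{eqTameChar}, we have $I_D=k_D^*\times I_D^w$ with $I_D^w$ a pro-$p$-group. For a field of characteristic $p$ the group $H^1(-,\Q_p/\Z_p)$ is divisible. Hence $I_D^w$ and the pro-$p$ part of $G_K$ are torsion-free, and
$$I_D^w/p=\Hom(\cH_D/\wp\cH_D,\F_p).$$

Every continuous character of $I_D$ extends to $G_K$. For the wild part we approximate a Witt vector over $K_D$ by one over $K$. For the tame part the obstruction lies in the kernel of $H^2(\cO_{X,D},\Z/m)\to H^2(K,\Z/m)$, which is zero by \cite{BO}.

\begin{prop}\label{propInertia}
Let $R=\A(D)$.

$1)$ We have $U^1_D\subset U^0_D$, $\rho_D(U_D^1)=I_D^w$, and $\rho_D(U^0_D)=I_D$. Every element of $I_D$ is the image of a sum of $n+1$ symbols of units of $R[[t]]$.

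$2)$ Every element of $U^0_D\cap\ker\rho_D$ has the form $\sum_{i=1}^{n-1}b_i$, where $b_i$ is a sum of at most $c(n-1)+n$ symbols of units of $R^{(i)}[[t]]$.
\end{prop}
\begin{proof}
Let $a\in U_D^1$. By lemma \ref{lemNormal}, $\dlog a\in\nu(R[[t]])$. Lemmas \ref{lemDlog} and \ref{lemNormal} give $a=\theta_\sigma(u_0)+pa_1$ with $a_1\in U_D^1$. Repeat this with $a_1$, and so on. The product $u=\prod_ku_k^{p^k}$ converges, and $a-\theta_\sigma(u)$ lies in $p^kU_D^1\subset U_D^{p^k}$ for all $k$. So $a=\theta_\sigma(u)$ is a sum of $n$ symbols of units. We call this argument \emph{$p$-adic iteration}.

Unramified characters kill $U_D^0$, so $\rho_D(U_D^0)\subset I_D$. The group $U_D^1$ is divisible by all primes other than $p$, so it maps to $I_D^w$. The induced map to $I_D^w/p$ is $\dlog$ followed by the map of lemma \ref{lemNu}. It is surjective by lemmas \ref{lemDlog} and \ref{lemNu}. By $p$-adic iteration, $\rho_D(U_D^1)=I_D^w$.

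Let $a\in U_D^1\cap\ker\rho_D$. By lemmas \ref{lemNu}, \ref{lemDlog} and \ref{lemNormal},
$$a=\sum_i\theta_\sigma(u_0^{(i)})+pa_1,\qquad u_0^{(i)}\in(1+tR^{(i)}[[t]])^n,\quad a_1\in U_D^1.$$
The sum over $i$ is killed by $\rho_D$ by corollary \ref{corRho}. As $I_D^w$ is torsion-free, $\rho_D(a_1)=0$. So $p$-adic iteration writes $a$ as a sum of $n$ symbols over each ring $R^{(i)}[[t]]$.

Finally, $U_D^0$ is the sum of $U_D^1$ and the image of $K_n^M(R)$. By \eqref{eqTau} applied to $D$, the image of $c\in K_n^M(R)$ depends only on the finitely supported family $\tau_v(c)$. In particular, it has order prime to $p$. Pairing with \eqref{eqTameChar}, we see that $\rho_D(c)$ is, up to sign, the element $\prod_vN_{k_v/k_D}\tau_v(c)$ of $k_D^*$. Any element of $k_D^*$ is obtained in this way from one symbol at one place. This completes item 1.

If $\rho_D(c+a)=0$ with $a\in U_D^1$, then $\rho_D(c)=\rho_D(a)=0$. We have treated $a$ above, and we apply proposition \ref{propTame} on $D$ to $c$. This gives item 2.
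\end{proof}

\begin{cor}\label{corIota}
Put $\cI=\prod_DI_D$. The map $\iota=(\rho_D)\colon J(0)\to\cI$ is surjective, and $\ker\iota\subset B$. Its composition with the continuous map $\cI\to G_K$ is $\rho$.
\end{cor}
\begin{proof}
The numbers of symbols in proposition \ref{propInertia} do not depend on $D$, and all entries are integral units. By lemma \ref{lemStruct}, the entries for all $D$ combine into units of $\A$ and of $\A^{(i+1)}$ respectively. The map $\cI\to G_K$ is defined because each character of $G_K$ is ramified at finitely many $D$.
\end{proof}

\begin{prop}\label{propSurj}
The map $\rho\colon J\to W_K$ is surjective.
\end{prop}
\begin{proof}
By corollary \ref{corIota}, $H=\rho(J(0))$ is the closed subgroup generated by all the $I_D$. By theorem \ref{thmKS}, the group $W_K/H$ is finitely generated, and $G_K/H$ is its profinite completion. The symbol of parameters at a smooth flag maps to the Frobenius element of its closed point, up to sign. These elements are dense in $G_K/H$ by Chebotarev's theorem, so they generate $W_K/H$.
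\end{proof}

\section{Characters of the class group}

In this section we prove the existence theorem. We call a homomorphism $\chi\colon J\to\Q/\Z$ \emph{admissible with modulus $M$} if it kills $B+J(M)$. We call it \emph{Galois} if it is the composition of $\rho$ with a continuous character of $G_K$. By section \ref{secLocal}, a Galois character is admissible.

\subsection{Restriction to a divisor}
Let $n\geq2$. Fix $D$ with coordinates $s=(s_1,\ldots,s_{n-1},t)$. Let $Y$ be the normalization of $D$, and let $R=\A(Y)$. For $e\geq1$ there is a surjective homomorphism
$$\kappa_e\colon R^n\longrightarrow U_D^e/U_D^{e+1},\qquad(c_i)\longmapsto\theta_s(1+c_1t^e,\ldots,1+c_nt^e).$$

\begin{lemma}\label{lemLeading}
Let $\chi$ be admissible with modulus $M$, where $m_D=e+1\geq2$. Then $\chi\circ\kappa_e$ is a continuous character of $P(Y)^n$.
\end{lemma}
\begin{proof}
Since $\chi$ kills $B_2,\ldots,B_n$, the map $\chi\circ\kappa_e$ factors through $P(Y)^n$.

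Choose an effective divisor $M_1\geq M-m_DD$ which does not contain $D$ and contains all other components of the divisors of the entries of $s$. Put $\mathcal G=\cO_X(-eD-M_1)$. The image of $t^{-e}\mathcal G$ in $k(D)$ contains a lattice $\cF$ on $Y$.

Let $c_i\in\A_{\{1,\ldots,n-1\}}(Y,\cF)$. By exactness of adeles, the elements $c_it^e$ lift to elements $g_i\in\A_{\{2,\ldots,n\}}(X,\mathcal G)$. We take their components at all $Z\not\subset D$ to be zero. Then the $1+g_i$ are units of $\prod_Z\OO_Z$, so $b=\theta_s(1+g_1,\ldots,1+g_n)$ lies in $B_1$. The class of $b_D$ is $\kappa_e((c_i))$, and $b-b_D\in J(M)$ by the choice of $M_1$. Hence $\chi(\kappa_e((c_i)))=0$. Now apply item 2 of proposition \ref{propAdd}.
\end{proof}

\begin{lemma}\label{lemUnram}
For an admissible $\chi$ there is a Galois character $\psi$ such that $\chi-\psi$ kills $U_D^0$.
\end{lemma}
\begin{proof}
Let $I_D^e$ be the closure of $\rho_D(U_D^e)$. By section \ref{secLocal}, $\bigcap_eI_D^e=0$. For $e\geq1$ the map $\kappa_e$ induces
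$$\bar\kappa_e\colon P(Y)^n\longrightarrow I_D^e/I_D^{e+1}.$$
A continuous character of the target extends to $G_K$. So it gives an admissible character with $m_D=e+1$. By lemma \ref{lemLeading}, the map $\bar\kappa_e$ is therefore continuous. Its source is compact and its image is dense, so it is surjective. Successive approximation by elements $\theta_s(u)$ now gives
\begin{equation}\label{eqIe}
\rho_D(U_D^e)=I_D^e.
\end{equation}

Suppose that $\chi$ kills $U_D^{e+1}$ for some $e\geq0$. By proposition \ref{propInertia} and \eqref{eqIe}, the restriction of $\chi$ to $U_D^e$ factors through $I_D^e/I_D^{e+1}$. The resulting character is continuous. For $e=0$ this holds because the group is finite. For $e\geq1$ it follows from lemma \ref{lemLeading}, since $\bar\kappa_e$ is a quotient map of compact groups.

Extend this character to $G_K$ and subtract the corresponding Galois character from $\chi$. The difference is admissible and kills $U_D^e$. We conclude by descending induction on $e$.
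\end{proof}

The treatment of bad points in the next proof is the lifting argument of \cite[Section 6]{Ke}.

\begin{lemma}\label{lemRestrict}
Let $\chi$ be admissible and kill $U_D^0$. Then the character of $J(Y)$ defined by \eqref{eqPartial} is admissible.
\end{lemma}
\begin{proof}
It kills $B(Y)$. Let $M$ be a modulus of $\chi$ with $m_D=0$. We will find an effective divisor $M'$ on $Y$ with the following property: every $a$ in the congruence subgroup $J(M')\subset J(Y)$ equals $\partial_Db_D$ for some $b\in B_1$ with $b-b_D\in J(M)$. Then $\chi(b_D)=0$, as required.

Call $Z\subset D$ \emph{good} if $X$ and $D$ are regular at $Z$, the function $t$ is an equation of $D$ at $Z$, and $Z$ is not in the support of $M$. Only finitely many $Z$ are bad. The divisor $M'$ will be supported over them.

The components of $a$ at the good points are sums of symbols of integral units. Their numbers are bounded, since at almost all points we can use one presentation of $a$ as a sum of adelic symbols. Lift the entries from $\OO_Z/t\OO_Z$ to $\OO_Z$ and adjoin $t$ as the last entry. We get an element of $B_1$ supported on the flags through good points. Its component along any $D'\neq D$ is zero if $D'$ contains no good point. Otherwise it lies in $U_{D'}^0$, and $m_{D'}=0$.

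Let $Z$ be bad, and let $Z'$ be a point of $Y$ over $Z$. Choose coordinates $\bar r$ of $Y$ at $Z'$, and lift them to a tuple $r$ of units of $\cO_{X,D}$. Choose $g\in\m_Z$ which is non-zero on $D$ and has order at least $\max(1,m_{D'})$ along every other divisor $D'\supset Z$ occurring in $M$ or in the divisors of $t$ and of the entries of $r$.

The ideal $g\cO_{D,Z}$ contains the $m$-th power of the Jacobson radical of its normalization for some $m\geq1$. Give $Z'$ multiplicity $m$ in $M'$. By lemma \ref{lemNormal}, $a_{Z'}=\theta_{\bar r}(\bar u)$ with $\bar u_i\equiv1$ modulo $\m_{Z'}^m$. Extend $\bar u_i$ by $1$ at the other points over $Z$. By exactness of adeles, it lifts to $u_i\in1+g\OO_Z$. The element $\{\theta_r(u),t\}\in B_1$ has tame symbol $a_{Z'}$ along $D$. Along any $D'\neq D$ it lies in $U_{D'}^{m_{D'}}$ by the choice of $g$.

The sum of the elements constructed above is the required $b$.
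\end{proof}

\subsection{The existence theorem}

\begin{thm}\label{thmExist}
Every admissible character is Galois. Consequently, $\ker\rho\subset B+J(M)$ for every effective divisor $M$.
\end{thm}
\begin{proof}
For $n=1$ this is classical. Let $n\geq2$, and let $\chi$ be admissible with modulus $M$. We enlarge $M$ so that it is a Cartier divisor with regular complement.

By lemmas \ref{lemUnram} and \ref{lemRestrict} and by induction, the restriction of $\chi$ to each $J_D$ is induced by a character $\chi_D\in H^1(K_D,\Q/\Z)$. Let $\chi_v$ be its restrictions to the fields $K_v$. An element $a\in J$ lies in $J(M)$ once we remove any sufficiently large finite set of its components $a_D$. Therefore
\begin{equation}\label{eqSum}
\chi(a)=\sum_D\chi(a_D)=\sum_v\inv_v(\chi_v\cup a_v).
\end{equation}
Both sums are finite.

The $\chi_v$ define homomorphisms $h_\Delta$ on $K_n^M(K^h_\Delta)$. They satisfy condition $a)$ of theorem \ref{thmKS}, since $\chi$ kills $J(M)$. An element of $K_n^M(K^h_\Gamma)$ gives an element of $B$, so condition $b)$ follows from \eqref{eqSum}. Hence all the $\chi_v$ come from one character of $G_K$, and $\chi$ is Galois by \eqref{eqSum}.

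The last assertion holds because homomorphisms to $\Q/\Z$ separate the elements of $J/(B+J(M))$.
\end{proof}

\section{The kernel of the reciprocity map}

In this section we prove the main theorems. For $n=1$ they reduce to \eqref{eqChev}, so let $n\geq2$. Put
$$N=\ker(\cI\to G_K),\qquad N_B=\iota(B\cap J(0))\subset N,\qquad N(M)=N\cap\iota(J(M)).$$
By corollary \ref{corIota} and theorem \ref{thmExist},
\begin{equation}\label{eqKernel}
\ker(C_X\to W_K)\cong N/N_B,\qquad N=N_B+N(M)\ \text{ for every }M.
\end{equation}
The group $N(M)$ lies in $\prod_DI_D^{m_D}$. These closed subgroups of $\cI$ have trivial intersection. By compactness, every open subgroup of $N$ contains $N(M)$ for all large $M$.

\subsection{Relations in codimension two}
Let $V\subset X$ be a smooth dense open subset. Put
$$N_V^t=N\cap\prod_{D\in V}k_D^*,\qquad N_V^w=N\cap\prod_{D\in V}I_D^w.$$

\begin{prop}\label{propCodim2}
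$1)$ The dual of $N_V^t$ embeds in $\bigoplus_{\ell\neq p}H^2(V,\Q_\ell/\Z_\ell)$.

$2)$ There is a closed subgroup $N'_V\subset N_V^w$, contained in $N_B$, such that the dual of $N_V^w/N'_V$ embeds in $H^2(V,\Q_p/\Z_p)$.
\end{prop}
\begin{proof}
The dual of $N_V^t$ is the cokernel of the prime-to-$p$ part of the residue map $H^1(K,\Q/\Z)\to\bigoplus_{D\in V}H^0(k(D),\Q/\Z(-1))$. Item 1 follows from purity and the localization sequence.

For $Z\in V$ put $N_Z=N\cap\prod_{D\supset Z}I_D^w$. Choose coordinates at $Z$. For $u\in(1+\m_Z\OO_Z)^n$, the element $\theta_\sigma(u)$ lies in $B_1\cap J(0)$. It is divisible in this group by all integers prime to $p$. Hence $\iota\theta_\sigma(u)\in N_Z$. We claim that every element of $N_Z$ has this form.

Since the pro-$p$ part of $G_K$ is torsion-free, $N_Z/p$ embeds in $\prod_{D\supset Z}\Hom(\cH_D/\wp\cH_D,\F_p)$. Its elements kill $K$. The group $\cH_Z$ is the cokernel of $K\to\bigoplus_{D\supset Z}\cH_D$. Thus
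$$N_Z/p\subset\Hom(\cH_Z/\wp\cH_Z,\F_p).$$
Every element of $\cH_Z$ is represented by an element of $\cO_{X,Z}[1/t_1t_2]$ placed at the divisor $t_1=0$. So, up to sign, the functional defined by $\iota\theta_\sigma(u)$ is the pairing with $\dlog\theta_\sigma(u)$ from lemma \ref{lemNu}. By lemmas \ref{lemDlog} and \ref{lemNu}, the map $\iota\theta_\sigma$ is surjective modulo $p$. The claim follows by $p$-adic iteration.

Let $N'_V$ be the closed subgroup generated by all the $N_Z$. A character of $I_D^w$ extends to a character of $G_K$. Viewed as a character of $\cI$, it kills $N_Z$ unless $Z$ lies on $D$ and on another component of the ramification locus of this extension. So every continuous character of $\cI$ kills almost all $N_Z$. Hence summation is a continuous map of $\prod_ZN_Z$ onto $N'_V$.

A family $(\theta_\sigma(u_Z))_Z$ is a sum of $n$ symbols of units of $\prod_Z\OO_Z$. It therefore lies in $B_1\cap J(0)$. By the formula in corollary \ref{corRho}, its image under $\iota$ is $\sum_Z\iota\theta_\sigma(u_Z)$. Thus $N'_V\subset N_B$.

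Consider the coniveau spectral sequence of $V$ with coefficients in $\Q_p/\Z_p$. For a point $x$ of codimension $j\geq1$, the local cohomology of $\cO_X$ is concentrated in degree $j$, and $\wp$ is injective on $\cH_x$. By the Artin--Schreier sequence, $E_1^{j,q}=0$ for $j\geq1$ and $q\neq1$. Also $E_1^{0,q}=0$ for $q\geq2$. Hence $H^2(V,\Q_p/\Z_p)=E_2^{1,1}$.

Here $E_1^{1,1}$ is the dual of $\prod_{D\in V}I_D^w$. An element of it which kills $N_Z$ agrees, at the divisors through $Z$, with a character of $G_K$. So its differential vanishes at $Z$. Therefore the dual of $N_V^w/N'_V$ embeds in $E_2^{1,1}$.
\end{proof}

\subsection{Smooth varieties}

\begin{thm}\label{thmSmooth}
Let $X$ be a smooth projective variety over a finite field. Then $\rho\colon C_X\to W_K$ is an isomorphism.
\end{thm}
\begin{proof}
The group $H^2(X,\Q/\Z)$, including its $p$-part, is finite. This consequence of the Weil conjectures is proved in \cite[Th\'eor\`emes 2 and 3]{CSS}. By proposition \ref{propCodim2} with $V=X$, the closed subgroup $N'_X$ has finite index in $N=N_X^t\times N_X^w$. So it is open, and $N(M)\subset N'_X\subset N_B$ for large $M$. By \eqref{eqKernel}, $\rho$ is injective on $C_X$. It is surjective by proposition \ref{propSurj}.
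\end{proof}

\subsection{Arbitrary varieties}
Choose a finite surjection $\pi\colon X\to\mathbb P^n$ and a hypersurface $H$. Put $\Sigma=\pi^*H$ and $V=X\setminus\Sigma$. We take $H$ so large that $\pi_*\cO_X$ is free outside $H$, the affine variety $V$ is smooth, and $\Omega_V^1$ has a basis $\dlog s_1,\ldots,\dlog s_n$ with $s_i\in\cO(V)^*$.

\begin{lemma}\label{lemBoundary}
Let $M$ be large enough, and let $a\in J(M)\cap\ker\rho$. Then there is $b\in B_1\cap J(0)$ such that $\rho_D(a_D-b_D)\in pI_D$ for all $D\subset\Sigma$.
\end{lemma}
\begin{proof}
We say that an adele has \emph{level $l$} if it has coefficients in $\cO_X(-l\Sigma)$. We identify $g$ with the form $g\dlog s$, and put $\gamma g=g^p$ and $\partial_i=s_i\,\partial/\partial s_i$. Then
$$1-\gamma\Car=1-\prod_i(1-\partial_i^{p-1})=\sum_i\partial_iL_i,$$
where the $L_i$ are polynomials in $\partial_1,\ldots,\partial_n$ over $\F_p$. The $\partial_i$ are rational vector fields with poles on $\Sigma$. So there is $c\geq1$ such that the operators $L_i$ and $\partial_iL_i$ lower levels by at most $c$. On elements of level $l>c$, the series $\Pi=\sum_k\gamma^k(1-\gamma\Car)$ converges in $\OO_D$ and in $\OO_Z$ for $D,Z\subset\Sigma$. It is compatible with the maps between these rings.

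Put $k_0=3c+1$. Since $\pi_*\cO_X$ is free outside $H$, there are $k$ and a direct sum of line bundles $\Lambda$ on $\mathbb P^n$ with
$$\pi_*\cO_X(-k\Sigma)\subset\Lambda\subset\pi_*\cO_X(-k_0\Sigma).$$
As $H^{n-1}(\mathbb P^n,\Lambda)=0$, the map $H^{n-1}(X,\cO_X(-k\Sigma))\to H^{n-1}(X,\cO_X(-k_0\Sigma))$ is zero.

For $M$ large, $\dlog a=g\dlog s$ with $g\in\A_{\{1,\ldots,n\}}$ of level $k$. All Artin--Schreier characters kill $a$, so $g$ is zero in $P(X)$ by item 1 of proposition \ref{propAdd}. By item 3, we have $g=g_1+\ldots+g_n$, where $g_i\in\A_{\{1,\ldots,n\}\setminus i}$ has level $k_0$.

Let $Z\subset\Sigma$. The component $h$ of $\Pi g_1$ at $Z$ has level $l>2c$ and is fixed by $\Car$. The latter means that $h=h^p+\sum_i\partial_iL_ih$. Put $u_i=1+L_ih$. By \eqref{eqTheta}, the difference $h-\dlog\theta_s(u)$ has level $\min(pl,2l-2c)>l$. It is again fixed by $\Car$. Iterating, we find units $u_{Z,i}\in\OO_Z$, congruent to $1$ modulo the ideal of $\Sigma$, with $\dlog\theta_s(u_Z)=h$.

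Put $b=(\theta_s(u_Z))_{Z\subset\Sigma}$. It lies in $B_1\cap J(0)$. Along $D\subset\Sigma$ we have $g=\Pi g$, whence
$$\dlog(a_D-b_D)=\sum_{i\geq2}\Pi g_i.$$
The term $\Pi g_i$ lies in $\A^{(i-1)}(D)((t))$, so it is orthogonal to $K_D$. Thus all characters of $K_D$ of order $p$ kill $a_D-b_D$. These characters separate the elements of $I_D/p=I_D^w/p$, and the lemma follows.
\end{proof}

\begin{thm}\label{thmGeneral}
Let $X$ be a projective variety over a finite field. Then the kernel of $\rho\colon C_X\to W_K$ is the maximal divisible subgroup of $C_X$. For every $m\geq1$ the map $C_X/mC_X\to G_K/mG_K$ is an isomorphism.
\end{thm}
\begin{proof}
The group $W_K$ has no non-zero divisible subgroup, and $W_K/m=G_K/m$. By proposition \ref{propSurj} and \eqref{eqKernel}, it is enough to find for each prime $\ell$ a divisor $M$ with $N(M)\subset N_B+\ell N$. We take $M\geq\Sigma$. Write $y\in N(M)$ as $y=y^t+y^w$, where $y^w\in N$ is the pro-$p$ part. Then $y^t\in N_V^t$, and $y^t$ has zero components on the support of $M$.

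Let $\ell\neq p$. Then $y^w\in\ell N$. Since $H^2(V,\Z/\ell)$ is finite, proposition \ref{propCodim2} shows that $\ell N_V^t$ is open in $N_V^t$. So $y^t\in\ell N$ for $M$ large.

Let $\ell=p$. By lemma \ref{lemBoundary}, after subtracting an element of $N_B$ we may assume that $y_D\in pI_D$ for $D\subset\Sigma$. The prime-to-$p$ part of $y$ lies in $pN$, so we may also assume that $y=y^w$. Then $y=pz+y'$ with $z\in\prod_DI_D^w$ and $y'\in\prod_{D\in V}I_D^w$.

As $V$ is affine, $H^2(V,\Z/p)=0$. So the pro-$p$ part of $\pi_1^{ab}(V)$ is torsion-free. By purity, it is the quotient of the pro-$p$ part of $G_K$ by the image of $\prod_{D\in V}I_D^w$. The image of $pz$ in this quotient is zero, hence so is the image of $z$. Choose $z'\in\prod_{D\in V}I_D^w$ with $z-z'\in N$. Then
$$y=p(z-z')+(y'+pz'),\qquad y'+pz'\in N_V^w.$$
Finally, $H^2(V,\Q_p/\Z_p)=0$, so $N_V^w=N'_V\subset N_B$ by proposition \ref{propCodim2}. Hence $y\in N_B+pN$.
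\end{proof}

\end{document}
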